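# A short proof of Ostrowski's theorem on Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrowski proved that if a convergent Dirichlet series satisfies an algebraic difference-differential equation, then its exponents generate a finitely generated group. We give a one-page proof by measuring how fast the error decays when a partial sum is substituted into an equation. The proof uses no elimination theory, no formal Dirichlet series and no uniqueness theorem. Hilbert's conjecture that $\sum x^r r^{-s}$ satisfies no algebraic partial differential equation follows in a few lines.

## 1. The theorem and its history

A *Dirichlet series* is a series

$$\varphi(s)=\sum_{i\ge 0}a_ie^{-\lambda_is},\qquad a_i\in\mathbb C\setminus\{0\},\qquad \lambda_0<\lambda_1<\cdots\to+\infty .$$

(For finite sums there is nothing to prove.) Put

$$\varphi_i(s)=\sum_{l<i}a_le^{-\lambda_ls},\qquad G_i=\mathbb Z\lambda_0+\dots+\mathbb Z\lambda_{i-1}.$$

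Fix distinct pairs $(k_1,h_1),\dots,(k_n,h_n)\in\mathbb Z_{\ge0}\times\mathbb R$, and write

$$Jf(s)=\bigl(f^{(k_1)}(s+h_1),\dots,f^{(k_n)}(s+h_n)\bigr).$$

An *algebraic difference-differential equation* is an equation $F(s,Jf(s))=0$, where $F\in\mathbb C[s,y_1,\dots,y_n]$ is nonzero.

**Theorem A** (Ostrowski's main theorem, [O, §4, Theorem 6]). *Suppose that $\varphi$ converges somewhere, not necessarily absolutely, and satisfies an algebraic difference-differential equation for all large real $s$. Then $\lambda_i\in G_i$ for all large $i$. In particular, all the exponents are integer linear combinations of finitely many of them.*

### Previous work

Ostrowski's proof has three stages. He eliminates $s$ from the equation by a resultant. He shows that a convergent solution is also a formal solution. He then treats formal solutions by linearizing an equation of least degree and following initial terms. This is the simplest proof of the full statement known to me.

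Wadleigh [W] extended the theorem to series with polynomial coefficients and complex exponents. For formal series in $x=e^{-s}$, finite generation was proved for differential equations by Grigoriev and Singer [GS], and for $q$-difference equations by Cano and Fortuny Ayuso [CF1]. Gontsov and Goryuchkina [GG] treat complex exponents in the differential case.

Two approaches by derivations give parts of Theorem A. Shapiro and Sparer [SS], followed by Pong [P], treat ordinary Dirichlet series $\sum a_r r^{-s}$. Cano and Fortuny Ayuso [CF2] bound the rational rank of the exponents for differential or $q$-difference equations, though not for mixed ones. Finite rational rank does not imply finite generation, as $\lambda_i=i+2^{-i}$ shows.

### What is new

The contribution is a direct proof of Theorem A. It dispenses with the first two of Ostrowski's stages and with the calculation of initial terms in the third. It rests on one observation: for a suitable equation, the error left by the partial sum $\varphi_i$ has decay rate exactly $\beta+\lambda_i$, where $\beta$ is a fixed real number about which nothing needs to be known in advance. The same proof allows asymptotic expansions and nondifferentiable coefficients (Theorem D).

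The use of least degree, linearization and the dominant term of an exponential polynomial comes from Ostrowski. The decay rate is Lyapunov's characteristic number [L], and the subspace in Step 2 is a standard device of that theory. Evaluating an equation at approximations to its solution is Liouville's idea, used for differential equations by Kolchin [K].

## 2. The proof

### Decay rates

For a scalar or vector function $g$ defined for large real $s$, let

$$v(g)=\sup\{a\in\mathbb R:\ g(s)=O(e^{-as})\text{ as }s\to+\infty\}$$

be its *rate*. All our functions grow at most exponentially, so $-\infty<v(g)\le\infty$. The following rules are immediate:

- $v(f+g)\ge\min(v(f),v(g))$, with equality if $v(f)\ne v(g)$;
- $v(fg)\ge v(f)+v(g)$, and $v(ce^{-\lambda s}g)=\lambda+v(g)$ for constants $c\ne0$ and $\lambda\in\mathbb R$;
- the rate of a vector is the least rate of its coordinates.

We use two elementary facts.

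**(F1)** *Let $E(t)=\sum c_jt^{d_j}e^{-\mu_jt}$ be a nonempty finite sum, with $c_j\neq0$ and distinct pairs $(d_j,\mu_j)\in\mathbb Z_{\ge0}\times\mathbb R$. Then $E(t)\ne0$ for large $t$, and $v(E)=\min\mu_j$.*

Indeed, among the terms with least $\mu_j$, take the one with greatest $d_j$. The quotient of $E$ by this term tends to $1$.

**(F2)** *A Dirichlet series $\sum b_je^{-\mu_js}$ that converges somewhere converges in a right half-plane and can be differentiated termwise there any number of times. Its sum has rate at least $\mu_0$.*

The first sentence is the basic convergence theorem [HR, Chapter II]. For the second, take a real point of convergence $\sigma$ and write the sum as

$$e^{-\mu_0(s-\sigma)}\sum_j b_je^{-\mu_j\sigma}\,e^{-(\mu_j-\mu_0)(s-\sigma)} .$$

For $s\ge\sigma$ the last factors lie in $(0,1]$ and are nonincreasing in $j$. By Abel's inequality the sum over $j$ is bounded.

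### Proof of Theorem A

Write $u\cdot w=\sum u_jw_j$ for vectors in $\mathbb C^n$. We have $J(e^{-\lambda s})=e^{-\lambda s}m(\lambda)$, where

$$m(\lambda)=\bigl((-\lambda)^{k_j}e^{-h_j\lambda}\bigr)_{1\le j\le n}.$$

By (F2), applied to the tails of $\varphi$ and their derivatives, the vectors $R_i=J\varphi-J\varphi_i$ satisfy

$$R_i=a_ie^{-\lambda_is}m(\lambda_i)+R_{i+1},\qquad v(R_i)\ge\lambda_i. \tag{1}$$

**Step 1: choose the equation.** By hypothesis there are nonzero polynomials $P(s,y)$ with $v(P(s,J\varphi))=\infty$. Choose one of least total degree $d$ in $y$. We do not require $P(s,J\varphi)$ to vanish.

A nonzero polynomial in $s$ alone has rate $0$, so $d\ge1$. Hence some $\partial P/\partial y_j$ is a nonzero polynomial of smaller degree. By minimality, the vector

$$A(s)=(\nabla_yP)(s,J\varphi(s))$$

has finite rate. Call it $\beta$.

**Step 2: $v(A\cdot m(\lambda))=\beta$ for large $\lambda$.** Every $w\in\mathbb C^n$ satisfies $v(A\cdot w)\ge\beta$. Those with $v(A\cdot w)>\beta$ form a linear subspace $W$, which is proper because some coordinate of $A$ has rate $\beta$. Choose $c\ne0$ with $c\cdot w=0$ for all $w\in W$. By (F1),

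$$c\cdot m(\lambda)=\sum_jc_j(-\lambda)^{k_j}e^{-h_j\lambda}\ne0$$

for large $\lambda$. Thus $m(\lambda)\notin W$, as required.

**Step 3: substitute a partial sum.** Expand the polynomial $P(s,J\varphi-z)$ in powers of $z$:

$$P(s,J\varphi-z)=P(s,J\varphi)-A\cdot z+\sum_{2\le|\alpha|\le d}B_\alpha(s)z^\alpha .$$

Let $\gamma\in\mathbb R$ be a lower bound for the rates of the finitely many $B_\alpha$. Putting $z=R_i$ and using (1) gives

$$P(s,J\varphi_i)=P(s,J\varphi)-a_ie^{-\lambda_is}A\cdot m(\lambda_i)-A\cdot R_{i+1}+\sum_{2\le|\alpha|\le d} B_\alpha R_i^\alpha .$$

For large $i$, the four terms on the right have rates

$$\infty,\qquad \beta+\lambda_i,\qquad \ge\beta+\lambda_{i+1},\qquad \ge\gamma+2\lambda_i .$$

Since $\lambda_i\to\infty$, the second is eventually strictly the smallest. So there is an $N$ such that

$$v\bigl(P(s,J\varphi_i)\bigr)=\beta+\lambda_i\qquad(i\ge N). \tag{2}$$

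But $P(s,J\varphi_i)$ is a finite sum of terms $cs^ke^{-\mu s}$ with $\mu\in G_i$, and it is nonzero by (2). By (F1) its rate lies in $G_i$. Therefore

$$\beta+\lambda_i\in G_i\qquad(i\ge N).$$

The case $i=N$ gives $\beta\in G_{N+1}$. The cases $i>N$ then give $\lambda_i\in G_i$. $\qquad\blacksquare$

## 3. Hilbert's conjecture

Ostrowski's principal application concerns the function

$$\zeta(x,s)=\sum_{r\ge1}x^rr^{-s},$$

which is holomorphic for $|x|<1$ and $s\in\mathbb C$.

**Corollary B** (conjectured by Hilbert [H]; [O, Theorem 2]). *The function $\zeta(x,s)$ satisfies no algebraic partial differential equation.*

*Proof.* Suppose that $Q\bigl(x,s,(\partial_x^a\partial_s^b\zeta)_{0\le a,b\le M}\bigr)=0$ for a nonzero polynomial $Q$. If this holds on a nonempty open set, it holds throughout the domain. Fix $x_0\in(0,1)$ such that $Q$ remains nonzero after setting $x=x_0$, and put $\varphi(s)=\zeta(x_0,s)$. Then

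$$\varphi^{(b)}(s-a)=\sum_r r^a(-\log r)^bx_0^rr^{-s},$$

$$x_0^a\,\partial_x^a\partial_s^b\zeta(x_0,s)=\sum_r r(r-1)\cdots(r-a+1)(-\log r)^bx_0^rr^{-s}.$$

The powers and the falling factorials are two bases of the polynomials in $r$ of degree at most $M$. So these two families of functions are related by an invertible constant matrix, and $\varphi$ satisfies an algebraic difference-differential equation.

By Theorem A, for a large prime $p$ the number $\log p$ is an integer combination of $\log1,\dots,\log(p-1)$. This contradicts unique factorization. $\blacksquare$

For completeness, we add Ostrowski's counting argument for his theorem on compositions.

**Corollary C** ([O, Theorem 4], for $\zeta$). *The function $\zeta(x,s)$ is not a finite composition of analytic functions of one variable and algebraic functions of several variables.*

*Proof.* Such a composition gives holomorphic functions $u_1=x,\ u_2=s,\ u_3,\dots,u_q=\zeta$ on a common domain. Each $u_j$ with $j\ge3$ is either algebraic over $\mathbb C(u_1,\dots,u_{j-1})$, or of the form $g_j(u_{l(j)})$ with $g_j$ analytic and $l(j)<j$.

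Let $K_M$ be the field generated over $\mathbb C$ by the $u_j$ and the $g_j^{(k)}(u_{l(j)})$ with $1\le k\le M$. It has at most $q(M+1)$ generators. By induction on $j$, the first partial derivatives of $u_j$ lie in $K_1$: differentiate the minimal polynomial in the first case, and use the chain rule in the second. Hence differentiation maps $K_M$ into $K_{M+1}$.

Thus $K_M$ contains all $(M+1)(M+2)/2$ partial derivatives of $\zeta$ of order at most $M$. For $M=2q$ they outnumber the generators, so they are algebraically dependent over $\mathbb C$. This contradicts Corollary B. $\blacksquare$

## 4. What else the proof gives

**Gaps** ([O, Theorem 7]). Each exponent of $P(s,J\varphi_i)$ is a sum of at most $d$ numbers from $\lambda_0,\dots,\lambda_{i-1}$, with repetition allowed. So (2) gives $\beta+\lambda_i\le d\lambda_{i-1}$ for large $i$. If $F$ is the original equation, it follows that

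$$\limsup_{i\to\infty}\lambda_i/\lambda_{i-1}\le\deg_yF.$$

**Formal solutions** ([O, Proposition 3]). Consider the ring of formal sums $\sum p_j(s)e^{-\mu_js}$ with $p_j\in\mathbb C[s]$ and $\mu_j\to\infty$. Let $v$ be the least exponent that occurs, with $v(0)=\infty$. The rules for $v$ and formula (1) hold trivially, so Steps 1–3 apply word for word to formal solutions.

**More general functions and coefficients.** In the next statement, functions that agree for large $s$ are identified.

**Theorem D.** *Let $\mathcal K$ be a complex vector space of functions in which every nonzero element has rate $0$. Let $\varphi_i$ be the partial sums of a possibly divergent Dirichlet series. Let $\varphi$ be a function, $\max_j k_j$ times differentiable on a half-line, such that $v(J\varphi-J\varphi_i)\ge\lambda_i$ for all $i\ge 0$. Suppose that $v(F(s,J\varphi))=\infty$ for some nonzero polynomial $F$ in $y$ with coefficients in $\mathcal K$. Then $\lambda_i\in G_i$ for all large $i$.*

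*Proof.* Formula (1) holds by hypothesis. In Step 1, minimize the degree among polynomials with coefficients in $\mathcal K$. This class is closed under each $\partial/\partial y_j$, and its nonzero members of degree $0$ have rate $0$. The proof of (2) is unchanged.

Finally, $P(s,J\varphi_i)$ is a finite sum $\sum_\mu c_\mu(s)e^{-\mu s}$ with $c_\mu\in\mathcal K$ and distinct $\mu\in G_i$. Its nonzero terms have the distinct rates $\mu$, so its rate lies in $G_i$. Conclude as before. $\blacksquare$

For example, $\mathcal K$ may be $\mathbb C[s,\log s,e^{\sqrt s}]$. It may also be the space of all Bohr almost periodic functions on $\mathbb R$, since a nonzero such function is bounded and does not tend to $0$.

## 5. Comparison with earlier proofs

The following steps of Ostrowski's proof have disappeared.

| Step in [O] | Why it is not needed here |
|---|---|
| Eliminating $s$ by an irreducible factor, differentiation, a resultant and unique factorization of polynomials (Proposition 1). | Powers of $s$ do not affect rates. |
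| Proving that a convergent solution is a formal one, by a second truncation and Taylor argument (Theorem 6), or by the multiplication and uniqueness theorems (Theorem 1). | The degree is minimized among equations that hold up to an error of infinite rate. No product of infinite series is ever expanded. |
| Extracting the initial terms of all first partial derivatives, and proving that they survive truncation (Proposition 3). | We expand about $\varphi$, so $A$ and $B_\alpha$ do not depend on $i$. We need only that $W$ is proper. |
| Showing separately that the least initial exponent lies in the group (Proposition 3). | This is the case $i=N$ of (2). |
| Proving that an exponential polynomial has finitely many real zeros, using the identity theorem (Proposition 2). | Only its dominant term at $+\infty$ is used. |

Theorem D shows that the elimination and the formal expansions are really absent. With almost periodic coefficients, the equation need not be differentiable, and $A$ need have no Dirichlet expansion.

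The later arguments in [GG], [CF1], [CF2] and [P] all work with formal series. Those in [GG] and [CF2] retain the initial terms and their stability under truncation, and [GG] adds a normal form and an induction on the terms. The argument in [CF1] uses the stabilization of Newton polygons, and [P] uses Ax's theorem. I know [W], [GS] and [SS] only through abstracts and later accounts, so I make no step-by-step comparison with them.
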